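\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Cascading systems of Fisher--KPP type]{A short proof of convergence to the traveling wave for cascading systems of Fisher--KPP type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Stavrianidi on a triangular system of $k$ Fisher--KPP equations: the $i$-th component converges to the minimal-speed wave in the frame $2t+(k-i-\frac32)\ln t-x^i_\infty$, and the constants $x^i_\infty$ differ by explicit amounts. The tools are the heat kernel and the maximum principle. Bramson's theorem for the single equation is not assumed; it comes out as the case $k=1$. For a general Fisher--KPP nonlinearity we also locate the front of every component up to a bounded error.
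\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behavior of the cascading system
\begin{equation}\label{system}
\begin{split}
&v^i_t=v^i_{xx}+f(v^i)+\alpha v^{i+1}(1-v^i),\qquad t>0,\ x\in\R,\quad 1\le i\le k,\\
&v^i(0,x)=v^i_0(x),
\end{split}
\end{equation}
where $\alpha>0$ and $v^{k+1}\equiv0$, so that the last equation is the scalar Fisher--KPP equation. The nonlinearity $f\in C^2([0,1])$ satisfies
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad f'(0)=1,\qquad f'(1)<0,\qquad 0<f(u)\le u\ \text{ for }u\in(0,1).
\end{equation}
The normalization $f'(0)=1$ is obtained by rescaling $t$, $x$ and $\alpha$. The initial data are measurable and, for some $x_1\le x_2$,
\begin{equation}\label{data}
\one_{\{x\le x_1\}}\le v^i_0(x)\le \one_{\{x\le x_2\}},\qquad 1\le i\le k.
\end{equation}
For $t>0$ the solution is classical and $0<v^i<1$. Since the coupling term increases with $v^{i+1}$, the comparison principle holds for \eqref{system}.

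When $f(u)=u-u^2$, the system governs the rightmost particle of the cascading branching Brownian motion (BBM) of Belloum \cite{Belloum}. Stavrianidi \cite{S} determined the positions of its $k$ fronts up to $o(1)$. Our purpose is to prove her theorem by a much shorter argument. We first recall the scalar theory and then state the results.

\subsection{Preliminaries on the Fisher--KPP equation}

The scalar equation goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. The only fact about it that our main proof takes from the literature is the following classical statement on an ordinary differential equation.

\begin{theorem}[\cite{KPP}; see also \cite{HNRR,NRR}]\label{wave}
If $f$ satisfies \eqref{kpp}, there is a decreasing solution of
\[
U''+2U'+f(U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0.
\]
It is unique up to translation, and the translation can be fixed by requiring that
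\begin{equation}\label{wavetail}
U(x)\sim xe^{-x}\qquad\text{as }x\to+\infty.
\end{equation}
\end{theorem}

We keep this normalization of $U$ throughout. Bramson \cite{Bramson78,Bramson83} showed that the scalar solution converges to $U$ in a frame $2t-\frac32\ln t-x_\infty$. His methods were probabilistic and drew on the link with BBM \cite{McKean}. PDE proofs were found by Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} up to a bounded error, and by Nolen, Roquejoffre and Ryzhik \cite{NRR} up to $o(1)$.

\subsection{Main results}

Set $g(u)=u-f(u)$. By \eqref{kpp}, $0\le g(u)\le Cu^2$ on $[0,1]$.

\begin{theorem}\label{main}
Assume \eqref{kpp}, \eqref{data} and $f'\le1$ on $[0,1]$; for example, $f(u)=u-u^2$. Then the number
\begin{equation}\label{kappa}
\kappa=\frac1{\sqrt{4\pi}}\left(\int_\R ye^yv^k_0(y)\,dy-\int_0^\infty\!\!\int_\R ye^y g\big(v^k(s,y+2s)\big)\,dy\,ds\right)
\end{equation}
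is finite and positive. For $1\le i\le k$ put
\[
m^i(t)=2t-\tfrac32\ln t+(k-i)\ln t-x^i_\infty,\qquad x^i_\infty=-\ln\Big(\kappa\,\frac{\alpha^{k-i}}{(k-i)!}\Big).
\]
Then
\[
\lim_{t\to\infty}v^i(t,x+m^i(t))=U(x)\qquad\text{uniformly in }x\in\R.
\]
In particular $x^i_\infty=x^k_\infty-\ln\frac{\alpha^{k-i}}{(k-i)!}$, where $x^k_\infty=-\ln\kappa$ is the shift for the scalar equation.
\end{theorem}

For $f(u)=u-u^2$, with convergence on compact sets, this is \cite[Theorem 1.3]{S}; the extension to $f'\le 1$ is mentioned there. The relation between the shifts is printed in that statement with the opposite sign in front of $x^k_\infty$. The form above is the one derived in \cite[Section 5]{S}, and the one that is consistent at $i=k$.

A comparison argument then covers every nonlinearity of Fisher--KPP type.

\begin{theorem}\label{general}
Assume \eqref{kpp} and \eqref{data}. For every $a\in(0,1)$ there is $C$ such that, for $1\le i\le k$ and all large $t$,
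\[
v^i(t,x)=a\quad\Longrightarrow\quad \big|x-2t-(k-i-\tfrac32)\ln t\big|\le C.
\]
\end{theorem}

Theorems 1.4 and 1.5 of \cite{S} give this for $k=2$, and give the upper bound on $x$ for all $k$. The lower bound for $i\le k-2$ was left open there.

The proof in \cite{S} places each component in its own logarithmic frame. It passes to self-similar variables, proves spectral and energy estimates for the resulting linear system, constructs barriers on moving domains, and identifies the limit by compactness. The scalar results of \cite{HNRR,NRR} start its inductions. We replace these steps by two observations. First, in the single frame $x=2t$ the linearized coupling is a constant nilpotent matrix, which commutes with the heat flow and can be exponentiated. Second, after the usual exponential weighting, the nonlinear terms form a source that is localized in space. The odd part of Duhamel's formula on the whole line then gives the tails of all the components at once, by dominated convergence.

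\subsection{Connections with related work}

Several ingredients are borrowed. The plan of finding the solution at a distance $t^\gamma$ ahead of the front and then matching it with a wave is due to \cite{NRR}, and it is also the plan of \cite{S}. From \cite{NRR} we also take the use of $v\le1$ as an approximate Dirichlet condition, and the cosine barrier in Section \ref{sec:conv}. That barrier simplifies here because we work on a short time interval in a frame of constant speed. The comparison with the Dirichlet heat equation, and the damping argument that gives $\kappa>0$, come from \cite{HNRR}. Berestycki, Brunet and Derrida \cite{BBD} treat the nonlinearity as a source in order to compute expansions of the scalar front position, and \eqref{kappa} is a close relative of their integral identity. Odd solutions of the linearized equation on the whole line are used as barriers by Besse, Faye, Roquejoffre and Zhang \cite{BFRZ}.

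With unequal diffusivities or growth rates, triangular systems can spread at anomalous speeds; see Holzer \cite{Holzer}, and Belloum and Mallein \cite{BM} and Ma and Ren \cite{MR} for the corresponding particle systems. For the case of equal parameters considered here, Belloum \cite{Belloum} obtained the extremal process when $k=2$. He conjectured its form for all $k$, including the factor $\alpha^{k-1}/(k-1)!$.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:bbm} states the consequence for BBM. Section \ref{sec:heur} introduces the weighted unknowns and explains the answer informally. Section \ref{sec:tail} computes the solution ahead of the front. Section \ref{sec:conv} proves Theorems \ref{main} and \ref{general} and returns to BBM.

\section{Connection with cascading branching Brownian motion}\label{sec:bbm}

Consider particles of types $1,\dots,k$ that move as independent Brownian motions of variance $2$. Each particle gives birth at rate $1$ to a particle of its own type. If its type is $i<k$, it also gives birth at rate $\alpha$ to a particle of type $i+1$. Let $M_t$ be the largest position at time $t$, and let $\mathbb P^i$ be the law of the process started from one particle of type $i$ at the origin. Conditioning on the first birth, as in \cite{McKean} and \cite[Section 2]{S}, shows that
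\begin{equation}\label{mckean}
v^i(t,x)=\mathbb P^i(M_t\ge x)
\end{equation}
solves \eqref{system} with $f(u)=u-u^2$ and $v^i_0=\one_{\{x\le0\}}$.

Under $\mathbb P^k$ the process is an ordinary BBM, with positions $X_u(t)$. Lalley and Sellke \cite{LS} proved that $\sum_u(2t-X_u(t))e^{X_u(t)-2t}$ converges almost surely to a limit $Z_\infty>0$, and that for some constant $C_*>0$
\begin{equation}\label{LS}
\lim_{t\to\infty}\mathbb P^k\big(M_t\le 2t-\tfrac32\ln t+x\big)=\mathbb E\exp\big(-C_*Z_\infty e^{-x}\big),\qquad x\in\R.
\end{equation}
As in \cite{S}, Theorem \ref{main} then gives the law of the maximum predicted by \cite[Conjecture 1.2]{Belloum}.

\begin{corollary}\label{cor}
For every $x\in\R$,
\[
\lim_{t\to\infty}\mathbb P^1\big(M_t\le 2t+(k-\tfrac52)\ln t+x\big)=\mathbb E\exp\Big(-\frac{\alpha^{k-1}}{(k-1)!}\,C_*Z_\infty e^{-x}\Big).
\]
The same limit holds for the maximum over the particles of type $k$.
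\end{corollary}

\section{The weighted system and PDE heuristics}\label{sec:heur}

\subsection{The weighted system}
From now on $n=k-i$. The letters $C$ and $c$ denote positive constants independent of time and position. Define
\[
z^i(t,x)=e^xv^i(t,x+2t),\qquad R^i(t,x)=e^x\big[g(v^i)+\alpha v^iv^{i+1}\big](t,x+2t),
\]
and $z^i_0=z^i(0,\cdot)$. Then \eqref{system} becomes
\begin{equation}\label{z}
z^i_t=z^i_{xx}+\alpha z^{i+1}-R^i,\qquad 0\le z^i\le e^x,\qquad 0\le R^i\le Ce^x.
\end{equation}
These functions grow at most exponentially in $x$, so the maximum principle and Duhamel's formula apply to them.

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and
\[
K_t(x,y)=G_t(x-y)-G_t(x+y)=G_t(x-y)\big(1-e^{-xy/t}\big).
\]
For $x,y>0$ this is the Dirichlet heat kernel of the half-line. We use it for $x>0$ and all $y\in\R$. Since it is odd in $y$, the last expression gives
\begin{equation}\label{Kbound}
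|K_t(x,y)|\le\frac1{\sqrt{4\pi t}}\min\Big(1,\frac{x|y|}{t}\Big).
\end{equation}
It also gives, for fixed $s$ and $y$,
\begin{equation}\label{Klimit}
\frac{t^{3/2}}{x}K_{t-s}(x,y)\to\frac{y}{\sqrt{4\pi}}\qquad\text{as }t\to\infty\text{ with }0<x\le t^{1/4}.
\end{equation}

\subsection{Heuristics}
This paragraph is not used in the proofs. In vector form \eqref{z} reads $z_t=z_{xx}+\alpha Nz-R$, where $(Nz)^i=z^{i+1}$. The sink $R$ acts roughly as an absorbing wall near the origin, so diffusion produces a profile proportional to $xt^{-3/2}$ in the range $\ln t\ll x\ll\sqrt t$. The largest entry in row $i$ of $e^{\alpha tN}$ is $(\alpha t)^n/n!$, and it multiplies the $k$-th component. Thus $z^i$ should be close to $\kappa\frac{\alpha^n}{n!}t^{n-3/2}x$, with one constant $\kappa$ for all $i$. A wave located at $2t+\mu$ corresponds to $e^xU(x-\mu)\approx e^\mu x$. Equating the two slopes gives $2t+\mu=m^i(t)$.

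\section{Long-time asymptotics ahead of the front}\label{sec:tail}

In this section we assume only \eqref{kpp} and \eqref{data}. The goal is the following proposition.

\begin{proposition}\label{tail}
The number $\kappa$ in \eqref{kappa} is finite and positive, and for $1\le i\le k$
\[
\lim_{t\to\infty}\frac{z^i(t,x)}{x\,t^{n-3/2}}=\kappa\,\frac{\alpha^n}{n!}\qquad\text{uniformly for }t^{1/8}\le x\le t^{1/4}.
\]
\end{proposition}

\subsection{A rough upper bound}
We first bound $z^i$ and $R^i$, allowing the loss of a small power of $t$.

\begin{lemma}\label{rough}
For every $\delta>0$ there are $C,c>0$ such that, for $t\ge0$, $x\in\R$ and $1\le i\le k$,
\begin{align}
z^i(t,x)&\le C(1+t)^{n-3/2+\delta}(1+|x|),\label{zbound}\\
R^i(t,x)&\le C(1+t)^{n-3/2+\delta}e^{-c|x|}.\label{Rbound}
\end{align}
\end{lemma}

\begin{proof}
We may assume $x_2\ge0$. For a parameter $\ell\ge0$, the function
\[
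h(t,x)=e^{-\ell}+\int_{-\ell}^{x_2}K_t(x+\ell,y+\ell)\,e^y\,dy
\]
solves the heat equation in $x>-\ell$. It dominates every $z^i$ at $t=0$ and at $x=-\ell$. We have
\[
(\partial_t-\partial_{xx})\big[(1+\alpha t)^nh\big]=n\alpha(1+\alpha t)^{n-1}h,\qquad (\partial_t-\partial_{xx})z^i\le\alpha z^{i+1}.
\]
The maximum principle and induction on $n$, starting from $z^{k+1}=0$, give $z^i\le(1+\alpha t)^nh$ for $x\ge-\ell$. For $x\le-\ell$ we have $z^i\le e^{-\ell}$. By \eqref{Kbound}, therefore,
\[
z^i(t,x)\le(1+\alpha t)^n\Big(e^{-\ell}+C(1+\ell)(|x|+\ell)\,t^{-3/2}\Big),\qquad t>0,\ x\in\R,
\]
with $C$ independent of $\ell$. For a given $t\ge1$, the choice $\ell=2\ln t$ yields \eqref{zbound}. For $t\le1$, take $\ell=0$ and use $h\le1+e^{x_2}$.

Now let $V=\max(v^i,v^{i+1})(t,x+2t)$ and $\beta=n-\frac32+\frac\delta2$. Then $V\le1$, and $V\le Ce^{-x}(1+t)^\beta(1+|x|)$ by \eqref{zbound} with $\delta/2$ in place of $\delta$. So for $0<p\le2$,
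\[
R^i\le Ce^xV^2\le Ce^xV^p\le Ce^{(1-p)x}(1+t)^{p\beta}(1+|x|)^2 .
\]
Choose $\theta\in(0,1)$ with $\theta|\beta|\le\delta/2$. Taking $p=1+\theta$ for $x\ge0$ and $p=1-\theta$ for $x<0$ gives \eqref{Rbound} with $c=\theta/2$.
\end{proof}

In the rest of the paper we use Lemma \ref{rough} with $\delta=1/20$.

\subsection{Proof of Proposition \ref{tail}}
Since $R^k=e^xg(v^k(t,x+2t))$, the definition \eqref{kappa} reads
\[
\sqrt{4\pi}\,\kappa=\int_\R yz^k_0(y)\,dy-\int_0^\infty\!\!\int_\R yR^k(s,y)\,dy\,ds.
\]
Both integrals converge absolutely, by \eqref{data} and \eqref{Rbound}.

With $(Nz)^i=z^{i+1}$, Duhamel's formula for \eqref{z} on the whole line is
\[
z(t)=e^{\alpha tN}G_t*z_0-\int_0^te^{\alpha(t-s)N}G_{t-s}*R(s)\,ds.
\]
Subtracting its value at $-x$ from its value at $x$, we obtain the exact identity
\begin{equation}\label{duhamel}
\begin{split}
z^i(t,x)=z^i(t,-x)+\sum_{j=0}^n\frac{\alpha^j}{j!}\bigg[&\,t^j\int_\R K_t(x,y)z_0^{i+j}(y)\,dy\\
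&-\int_0^t\!\!\int_\R(t-s)^jK_{t-s}(x,y)R^{i+j}(s,y)\,dy\,ds\bigg].
\end{split}
\end{equation}
Divide it by $xt^{n-3/2}$, and let $(t,x)$ run along any sequence with $t\to\infty$ and $t^{1/8}\le x\le t^{1/4}$. The first term on the right tends to zero, because $z^i(t,-x)\le e^{-x}$. We treat the others in turn.

\smallskip
\noindent\emph{Initial data.} By \eqref{Kbound}, the normalized integrand is at most $Ct^{j-n}|y|z^{i+j}_0(y)$ in absolute value. So the terms with $j<n$ tend to zero. By \eqref{Klimit} and dominated convergence, the normalized integral with $j=n$ tends to $(4\pi)^{-1/2}\int yz^k_0\,dy$.

\smallskip
\noindent\emph{Times $s\le t/2$.} Here $1+s\le t$ once $t\ge2$, and \eqref{Kbound} and \eqref{Rbound} give
\[
\frac{(t-s)^j|K_{t-s}(x,y)|R^{i+j}(s,y)}{x\,t^{n-3/2}}\le C\Big(\frac{1+s}{t}\Big)^{n-j}(1+s)^{-3/2+\delta}\,|y|e^{-c|y|}.
\]
The function $(1+s)^{-3/2+\delta}|y|e^{-c|y|}$ is integrable on $(0,\infty)\times\R$. By dominated convergence the terms with $j<n$ tend to zero. By \eqref{Klimit}, the normalized integral with $j=n$ tends to $(4\pi)^{-1/2}\int_0^\infty\!\int yR^k\,dy\,ds$.

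\smallskip
\noindent\emph{Times $t/2\le s\le t$.} Here $(t-s)^jR^{i+j}(s,y)\le Ct^{n-3/2+\delta}e^{-c|y|}$, while \eqref{Kbound} gives
\[
\int_0^\infty|K_r(x,y)|\,dr\le\int_0^\infty r^{-1/2}\min\Big(1,\frac{x|y|}r\Big)\,dr=4\sqrt{x|y|}.
\]
The normalized contribution of these times is thus at most $Ct^\delta x^{-1/2}\le Ct^{1/20-1/16}$, which tends to zero.

\smallskip
Adding up the terms gives the limit $\kappa\alpha^n/n!$. It remains to show that $\kappa>0$. For $x\ge0$, \eqref{zbound} implies
\[
R^k\le Ce^{-x}(z^k)^2\le C(1+t)^{-3/2+\delta}z^k.
\]
Hence $z^k\exp\big(C\int_1^t(1+s)^{-3/2+\delta}ds\big)$ is a nonnegative supersolution of the heat equation in $x>0$. The exponential factor is bounded, so the maximum principle gives
\[
z^k(t,x)\ge c\int_1^2K_{t-1}(x,y)\,z^k(1,y)\,dy,\qquad t>1,\ x>0.
\]
Take $x=t^{1/4}$, divide by $xt^{-3/2}$ and let $t\to\infty$. By \eqref{Klimit} and the limit just proved, $\kappa\ge c\,(4\pi)^{-1/2}\int_1^2yz^k(1,y)\,dy>0$. \qed

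\section{Convergence to the minimal-speed wave}\label{sec:conv}

\subsection{Proof of Theorem \ref{main}}
Fix $i$ and $\eps>0$. For a large time $T$, set
\[
\mu=m^i(T)-2T=\ln\Big(\kappa\frac{\alpha^n}{n!}T^{n-3/2}\Big),\qquad L=T^{1/6}.
\]
We work in the rectangle $Q=[T-L^3,T]\times[-L,L]$. Note that $\mu=O(\ln T)$, and that $t/T\to1$ uniformly in $Q$ as $T\to\infty$. The function
\[
w(t,x)=e^xv^i(t,x+2t+\mu)=e^{-\mu}z^i(t,x+\mu)
\]
satisfies
\begin{equation}\label{w}
w_t-w_{xx}+e^xg(e^{-x}w)=S,\qquad 0\le S\le\alpha e^{-\mu}z^{i+1}(t,x+\mu),
\end{equation}
where $S=\alpha e^x[v^{i+1}(1-v^i)](t,x+2t+\mu)$. By \eqref{zbound}, $w\le CT^\delta L$ and $S\le CT^{\delta-1}L$ in $Q$. Since $\delta<1/6$, for large $T$ we have
\begin{equation}\label{wbounds}
0\le w\le L^2,\qquad 0\le S\le L^2/T\qquad\text{in }Q.
\end{equation}
On the two sides of $Q$, the bound $v^i\le1$ and Proposition \ref{tail} give
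\begin{equation}\label{sides}
w(t,-L)\le e^{-L},\qquad w(t,L)=(1+o(1))L,
\end{equation}
uniformly in $t\in[T-L^3,T]$.

We compare $w$ with $\phi_\pm(x)=e^xU(x\mp\eps)$, which are steady solutions of \eqref{w} with $S=0$. By \eqref{wavetail} and $0<U<1$, for large $T$,
\begin{equation}\label{phi}
0\le\phi_\pm\le L^2\ \text{ on }[-L,L],\qquad \phi_\pm(-L)\le e^{-L},\qquad \phi_\pm(L)=(e^{\pm\eps}+o(1))L.
\end{equation}
Let $D$ be either $w-\phi_+$ or $\phi_--w$. By \eqref{w}--\eqref{phi}, for large $T$,
\[
\begin{gathered}
D_t-D_{xx}+qD\le L^2/T\quad\text{in }Q,\\
D(T-L^3,x)\le L^2,\qquad D(t,-L)\le e^{-L},\qquad D(t,L)\le0 .
\end{gathered}
\]
Here $q(t,x)$ is a difference quotient of $g$. It is bounded, and it is nonnegative because $g'=1-f'\ge0$. With $\tau=t-(T-L^3)$, consider
\[
b(t,x)=e^{-L}+\frac{L^2}{T}\,\tau+2L^2e^{-\tau/L^2}\cos\frac xL .
\]
We have $b_t-b_{xx}=L^2/T$. Since $\cos1>\frac12$, we also have $b\ge e^{-L}$ in $Q$, and $b\ge L^2$ at $\tau=0$. The maximum principle gives $D\le b$ in $Q$. At $t=T$, that is $\tau=L^3$, this yields
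\[
D(T,x)\le\omega(T):=e^{-L}+\frac{L^5}T+2L^2e^{-L},
\]
and $\omega(T)\to0$ because $L^5/T=T^{-1/6}$. In terms of $v^i$,
\begin{equation}\label{trap}
U(x+\eps)-\omega(T)e^{-x}\le v^i(T,x+m^i(T))\le U(x-\eps)+\omega(T)e^{-x},\qquad|x|\le L.
\end{equation}
Letting $T\to\infty$ and then $\eps\to0$ proves the convergence uniformly on compact sets.

Finally, $v^i$ lies between the $i$-th components of the solutions whose data are all $\one_{\{x\le x_1\}}$ and all $\one_{\{x\le x_2\}}$. These components are nonincreasing in $x$. By what we have proved, in the frame $m^i(t)$ they converge locally uniformly to translates of $U$. Hence, for large $t$, $v^i(t,x+m^i(t))$ is uniformly close to $1$ for very negative $x$ and to $0$ for very positive $x$. The convergence is therefore uniform on $\R$. \qed

\begin{remark}\label{rem}
Up to \eqref{trap}, the data entered only through $0\le v^i_0\le\one_{\{x\le x_2\}}$ and $v^k(1,\cdot)>0$. So the convergence on compact sets holds for all data with this upper bound, provided $v^k_0$ does not vanish almost everywhere.
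\end{remark}

\subsection{Proof of Theorem \ref{general}}
For $A>0$ and $\eta\in(0,1)$ let
\[
f_-(u)=\frac{u(1-u)}{1+Au},\qquad f_+(u)=u-\eta^{-3}(u-1+\eta)_+^3 .
\]
Both functions satisfy \eqref{kpp}. Also $f_\pm'\le1$, since $f_-(u)/u$ decreases from $1$ and $f_+$ is concave.

By \eqref{kpp}, the ratio $u(1-u)/f(u)$ is bounded on $(0,1)$ and is at most $1+Cu$ near $0$. So $f_-\le f$ when $A$ is large. On $[0,1-\eta]$ we have $f_+(u)=u\ge f(u)$. On $[1-\eta,1]$, concavity gives
\[
f_+(u)\ge\frac{1-\eta}{\eta}(1-u)\ge\|f'\|_\infty(1-u)\ge f(u)
\]
when $\eta$ is small.

By comparison, $v^i_-\le v^i\le v^i_+$, where $v_\pm$ solve \eqref{system} with nonlinearities $f_\pm$ and the same data. By Theorem \ref{main}, in the frame $2t+(k-i-\frac32)\ln t$ each of $v^i_\pm$ converges uniformly to a profile that decreases from $1$ to $0$. So for large $C$ and $t$, in this frame, $v^i>a$ to the left of $-C$ and $v^i<a$ to the right of $C$. \qed

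\subsection{Back to branching Brownian motion: proof of Corollary \ref{cor}}
Apply Theorem \ref{main} to the solution \eqref{mckean}. The case $i=k$, together with \eqref{LS}, shows that
\[
1-U(x+x^k_\infty)=\mathbb E\exp(-C_*Z_\infty e^{-x}).
\]
The case $i=1$ shows that the probability in the corollary tends to
\[
1-U(x+x^1_\infty)=1-U\Big(x-\ln\frac{\alpha^{k-1}}{(k-1)!}+x^k_\infty\Big),
\]
which is the stated limit. For the maximum over particles of type $k$, the initial data in \eqref{mckean} change to $v^i_0=0$ for $i<k$, with $v^k_0$ as before. Remark \ref{rem} applies, and $\kappa$ is unchanged because it depends only on $v^k$. \qed

\end{document}
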